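\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{Heaps of pieces, production matrices,\\
and coefficientwise Hankel-total positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine all models of heaps of pieces, with an independent weight for each type of piece, whose generating polynomials are coefficientwise Hankel-totally positive. They are those in which every piece has size one and the concurrency graph, with a tail attached at the root, has no induced claw and no induced net. For heap models, coefficientwise log-convexity already implies Hankel-total positivity of all orders, and it even implies the existence of a totally positive lower-Hessenberg production matrix. So in this class, which contains the generic classical and branched continued fractions, the production-matrix criterion is necessary as well as sufficient.
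\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2010) codes:}
05A20 (Primary); 05A15, 05C31, 05C75, 05E05, 15B48, 30B70, 44A60 (Secondary).

\section{Introduction}

My purpose here is to prove a converse, for Viennot's heaps of pieces, to the theorem that a totally positive production matrix generates a Hankel-totally positive sequence, and to identify the heap models for which this positivity holds. Let me first describe the objects involved.

Write $p\succeq 0$ if the real polynomial $p$ has nonnegative coefficients. A matrix of polynomials is \emph{coefficientwise totally positive} if all its minors are $\succeq 0$. A sequence $(a_n)_{n\ge0}$ is \emph{coefficientwise Hankel-totally positive} if the matrix $(a_{i+j})_{i,j\ge0}$ has this property. Such a sequence becomes a Stieltjes moment sequence whenever the variables are given nonnegative values, but the coefficientwise property is much stronger.

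The main source of such sequences is the method of production matrices. P\'etr\'eolle, Sokal and Zhu \cite{PSZ} proved that $a_n=(\Pi^n)_{00}$ is Hankel-totally positive whenever $\Pi$ is totally positive. They also proved coefficientwise Hankel-total positivity for the branched S-fractions and T-fractions with indeterminate coefficients; for J-fractions it fails. Sokal \cite{Sokal} then connected lower-Hessenberg production matrices with multiple orthogonal polynomials. See \cite{Manas} for recent work on this connection, and \cite{Zhu} for a different sufficient condition. As Sokal stresses \cite[Section~2.2]{Sokal}, the production-matrix criterion works in one direction only. It does not say which combinatorial models are Hankel-totally positive, nor whether some of them escape the method.

Heaps of pieces \cite{CF,Viennot86} are a natural setting for these two questions. A \emph{heap model} $(G,K)$ consists of a locally finite simple graph $G$ with vertex set $V$, a finite root set $K\subseteq V$, and an integer size $d_v\ge1$ for each $v\in V$. A \emph{heap} is a word in the alphabet $V$, taken modulo commutation of nonadjacent letters. Its \emph{minimal pieces} are the letters that can be moved to the front. Give the letter $v$ the weight $x_vt^{d_v}$, where the $x_v$ are independent indeterminates, and let
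\begin{equation}
 f_{G,K}(t)=\sum_{n=0}^\infty a_n(\mathbf x)\,t^n
\end{equation}
be the total weight of the heaps whose minimal pieces all lie in $K$. These series include the classical S-, T- and J-fractions, the branched continued fractions of \cite{Viennot83,PSZ}, and the tree-like branched continued fractions of analysis. They are also the ratios of partition functions of the hard-core lattice gas on an arbitrary graph \cite{SS}.

Components of $G$ that miss $K$ play no role. We call the model \emph{connected} if there are none. In that case the \emph{layer} $L_i$ is the set of vertices at distance $i$ from $K$, so that $L_0=K$. We form $\Gh$ from $G$ by adding a vertex $o$ adjacent to the vertices of $K$, and a vertex $o'$ adjacent only to $o$. The \emph{claw} is the graph $K_{1,3}$, and the \emph{net} is a triangle with a pendant vertex attached to each corner. The main result is the following:

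\begin{theorem}[Classification of Hankel-totally positive heap models]\label{thm.main}
For a connected heap model, the following are equivalent:
\begin{itemize}
\item[(a)] $a_{n-1}a_{n+1}-a_n^2\succeq0$ for all sufficiently large $n$.
\item[(b)] $(a_n)_{n\ge0}$ is coefficientwise Hankel-totally positive.
\item[(c)] There is a row-finite, coefficientwise totally positive matrix $\Pi$ such that $a_n=(\Pi^n)_{00}$ for all $n$.
\item[(d)] All sizes equal $1$, and $\Gh$ has no induced claw and no induced net.
\item[(e)] All sizes equal $1$, $\Gh$ has no induced claw, and every layer is a clique.
\end{itemize}
When these conditions hold, one can take in (c) the unit-lower-Hessenberg matrix with entries
\begin{equation}\label{eq.Pi}
 \pi_{ij}=\sum_{\substack{v_j\in L_j,\,\ldots,\,v_i\in L_i\\ v_j\sim v_{j+1}\sim\cdots\sim v_i}}
 x_{v_j}x_{v_{j+1}}\cdots x_{v_i}\qquad(0\le j\le i),
\end{equation}
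where $\sim$ denotes adjacency.
\end{theorem}

This should be compared with its pointwise counterpart:

\begin{theorem}[Classification of Stieltjes heap models]\label{thm.pointwise}
For a connected heap model, $(a_n(\mathbf x))_{n\ge0}$ is a Stieltjes moment sequence for every nonnegative real $\mathbf x$ if and only if all sizes equal $1$ and $\Gh$ has no induced claw.
\end{theorem}

The whole difference between pointwise and coefficientwise positivity is therefore one graph on six vertices. This graph cannot occur in a model of \L{}ukasiewicz paths, so for those models the two kinds of positivity coincide (Corollary~\ref{cor.paths}).

Several ingredients come from earlier work. The ``if'' half of Theorem~\ref{thm.pointwise} is in essence the induction by which Chudnovsky and Seymour \cite{CS} proved that the independence polynomial of a claw-free graph has real zeros. The ``only if'' half is close to a theorem of Leake and Ryder \cite{LR}. Distance layers in graphs without claws and nets were studied by Shepherd \cite{Shepherd}. The graphs $\Gh$ in Theorem~\ref{thm.main} turn out to be incomparability graphs of $(\mathbf3+\mathbf1)$-free posets. For these, Gasharov \cite{Gasharov} proved a Toeplitz-type positivity (see \cite{Stanley98}), and Skandera \cite{Skandera} found a link with totally positive real matrices. Finally, Lemma~\ref{lem.components} is a version of the decomposition of these posets due to Guay-Paquet, Morales and Rowland \cite{GMR,GP}; I give a direct proof. To my knowledge, the equivalence of (a), (b), (c) with the graph conditions, and the total positivity of \eqref{eq.Pi}, are new.

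The paper is arranged as follows. Section~\ref{sec.prelim} recalls what we need about production matrices and heaps. Section~\ref{sec.obstr} finds the obstructions to positivity. Section~\ref{sec.prod} constructs the production matrix and proves that it is totally positive, and Section~\ref{sec.proofs} completes the proofs of the two theorems. Sections~\ref{sec.BCF} and~\ref{sec.chrom} contain applications, and Section~\ref{sec.ex} contains examples.

\section{Preliminaries}\label{sec.prelim}

\subsection{Production matrices}

The \emph{output matrix} of a row-finite matrix $\Pi=(\pi_{ij})_{i,j\ge0}$ has entries $a_{nk}=(\Pi^n)_{0k}$. We shall use the following known result.

\begin{theorem}[P\'etr\'eolle, Sokal and Zhu {\cite[Section~9.2]{PSZ}}]\label{thm.PSZ}
If $\Pi$ is row-finite and coefficientwise totally positive, then its output matrix is coefficientwise totally positive, and the sequence $(a_{n0})_{n\ge0}$ is coefficientwise Hankel-totally positive.
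\end{theorem}

Suppose now that $\Pi$ is \emph{unit-lower-Hessenberg}, meaning that $\pi_{i,i+1}=1$ and $\pi_{ij}=0$ for $j>i+1$. Let $\Pi_{[r,N)}$ be the principal submatrix on the indices $r,\ldots,N-1$. The polynomials $P_n(z)=\det(zI-\Pi_{[0,n)})$ satisfy $z^n=\sum_k a_{nk}P_k(z)$, and the linear functionals $\mathcal L_k$ dual to them have moments $\mathcal L_k(z^n)=a_{nk}$ \cite[Propositions~3.1, 3.2 and 3.4]{Sokal}.

In the expansion of a Hessenberg determinant, the only cycles that contribute are of the form $p\to p+1\to\cdots\to q\to p$. This gives Viennot's formula \cite{Viennot83} \cite[Corollary~3.5]{Sokal}:
\begin{equation}\label{eq.viennot}
 \det(I-t\Pi_{[r,N)})=\sum_{\mathcal I}\ \prod_{[p,q]\in\mathcal I}\bigl(-\pi_{qp}\,t^{q-p+1}\bigr),
\end{equation}
where $\mathcal I$ runs over all sets of pairwise disjoint nonempty intervals of $\{r,\ldots,N-1\}$. If we delete row $k$ and column $0$ from $I-t\Pi_{[0,N)}$, the result is block triangular. So Cramer's rule gives
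\begin{equation}\label{eq.cramer}
 \bigl[(I-t\Pi_{[0,N)})^{-1}\bigr]_{0k}
 =t^k\,\frac{\det(I-t\Pi_{[k+1,N)})}{\det(I-t\Pi_{[0,N)})}\qquad(0\le k<N).
\end{equation}

\subsection{Heaps of pieces}

For a finite set $W\subseteq V$, put
\begin{equation}
 Z_W(t)=\sum_{\substack{S\subseteq W\\ S\text{ independent}}}\ \prod_{v\in S}\bigl(-x_vt^{d_v}\bigr).
\end{equation}
When $G$ is finite, the inversion lemma for heaps \cite{CF,Viennot86} states that
\begin{equation}\label{eq.inversion}
 f_{G,K}=Z_{V\setminus K}/Z_V .
\end{equation}
A heap with $m$ pieces that contributes to $f_{G,K}$ uses only vertices at distance less than $m$ from $K$. So each $a_n$ is a polynomial, and it can be computed in a finite induced subgraph. Setting $x_v=0$ for all $v\notin W$ replaces $(G,K)$ by its \emph{restriction} $(G[W],K\cap W)$. Restrictions need not be connected, and $f_{G,\varnothing}=1$.

If $K$ is a clique, an independent set contains at most one vertex of $K$. Writing $N(v)$ for the set of neighbors of $v$, and $K_v=N(v)\setminus K$, we therefore have
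$Z_V=Z_{V\setminus K}-\sum_{v\in K}x_vt^{d_v}Z_{V\setminus(K\cup K_v)}$ for finite $G$. Hence, for all $G$,
\begin{equation}\label{eq.clique}
 f_{G,K}=\frac1{1-\sum_{v\in K}x_vt^{d_v}\,f_{G-K,\,K_v}}\qquad\text{if $K$ is a clique}.
\end{equation}

\section{Obstructions to positivity}\label{sec.obstr}

Put $\Delta_n=a_{n-1}a_{n+1}-a_n^2$. We call a heap model \emph{good} if $\Delta_n\succeq0$ for all sufficiently large $n$. We call it \emph{weakly good} if, for all sufficiently large $n$, the polynomial $\Delta_n$ is nonnegative at all nonnegative values of the variables. A good model is weakly good, and both properties pass to restrictions.

\subsection{Moving the root}

The first step is to show that an obstruction far from the root is still visible in $\Delta_n$.

\begin{lemma}[Peeling off the root]\label{lem.peel}
If $(G,\{v\})$ is good (resp.\ weakly good), then so is $(G-v,N(v))$.
\end{lemma}

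\begin{proof}
Let primes refer to the second model. By \eqref{eq.clique}, we have
$a_n=x_v\,a'_{n-d_v}+O(x_v^2)$ for $n\ge d_v$. Hence, for $n>d_v$,
\[
 \Delta_n=x_v^2\,\Delta'_{n-d_v}+O(x_v^3).
\]
In the good case, extract the coefficient of $x_v^2$. In the weakly good case, divide by $x_v^2$ and let $x_v\downarrow0$.
\end{proof}

\begin{corollary}\label{cor.move}
Let $o=v_0,v_1,\ldots,v_k$ ($k\ge0$) be an induced path in $\Gh$ with $v_1,\ldots,v_k\in V$. Let $W\subseteq V$ be disjoint from this path, and suppose that none of $v_0,\ldots,v_{k-1}$ has a neighbor in $W$. Let $K'$ be the set of neighbors of $v_k$ in $W$. If $(G,K)$ is good (resp.\ weakly good), then so is $(G[W],K')$.

In particular, if $(G,K)$ is connected and good (resp.\ weakly good), then every nonempty $W\subseteq V$ has a nonempty subset $K'$ such that $(G[W],K')$ is good (resp.\ weakly good).
\end{corollary}

\begin{proof}
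Restrict to $\{v_1,\ldots,v_k\}\cup W$. If $k=0$, we are done. Otherwise the root set is $\{v_1\}$, and we apply Lemma~\ref{lem.peel} successively to $v_1,\ldots,v_k$. For the second assertion, take a shortest path from $o$ to $W$ and remove its last vertex.
\end{proof}

\subsection{Three small models}

\begin{lemma}[The basic obstructions]\label{lem.three}\hfill
\begin{itemize}
\item[(i)] A single root vertex of size at least $2$ is not weakly good.
\item[(ii)] Two nonadjacent root vertices of size $1$ are not weakly good.
\item[(iii)] The induced path $b\sim u\sim v\sim c$, with all sizes $1$ and root set $\{u,v\}$, is not good.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $f=1/(1-xt^d)$, so that $\Delta_{md}=-x^{2m}$ for all $m\ge1$.

(ii) Here $f=1/[(1-xt)(1-yt)]$, so that $a_n=(x^{n+1}-y^{n+1})/(x-y)$ and $\Delta_n=-(xy)^n$.

(iii) By \eqref{eq.clique},
\[
 f=\Bigl(1-\frac{x_ut}{1-x_bt}-\frac{x_vt}{1-x_ct}\Bigr)^{-1}.
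\]
So for $n\ge1$ we have $a_n=x_ux_b^{n-1}+x_vx_c^{n-1}$ plus terms of degree at least $2$ in $(x_u,x_v)$. For $n\ge2$ it follows that
\begin{equation}
 [x_ux_v]\,\Delta_n=(x_bx_c)^{n-2}\,(x_b-x_c)^2,
\end{equation}
which has a negative coefficient.
\end{proof}

\begin{proposition}[Exclusion of large pieces and of claws]\label{prop.claw}
In a connected weakly good model, all sizes equal $1$ and $\Gh$ has no induced claw.
\end{proposition}

\begin{proof}
For the sizes, apply Corollary~\ref{cor.move} to $W=\{v\}$ and use Lemma~\ref{lem.three}(i). By restriction and Lemma~\ref{lem.three}(ii), the root set of any weakly good model with unit sizes is a clique. Next consider any root vertex $z$ of such a model. Delete the other root vertices, and peel off $z$. We obtain:
\begin{equation}\label{eq.star}
 \text{the non-root neighbors of a root vertex form a clique.}
\end{equation}

Suppose that $\Gh$ has an induced claw. If its center is $o$, then two of its leaves lie in $K$, which is a clique; this is impossible. If $o$ is a leaf, then the center lies in $K$ and the other two leaves do not, contrary to \eqref{eq.star}. So the claw avoids $o$, hence also $o'$, and its vertex set $W$ is contained in $V$.

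By Corollary~\ref{cor.move}, the model $(G[W],K')$ is weakly good for some nonempty $K'$. Since $K'$ is a clique, it contains at most one leaf. If it contains the center, then \eqref{eq.star} fails for this model. Otherwise $K'$ consists of a single leaf. Peeling off that leaf makes the center the root, and \eqref{eq.star} fails again.
\end{proof}

\subsection{Nets and layers}

In this subsection we extend the layers to $\Gh$ by setting $L_{-1}=\{o\}$ and $L_{-2}=\{o'\}$. Every edge then lies within one layer or joins two consecutive layers. For $i\ge-1$, every vertex of $L_i$ has a neighbor in $L_{i-1}$.

\begin{lemma}[The first layer that is not a clique]\label{lem.net}
Suppose that $(G,K)$ is connected and that $\Gh$ has no induced claw.
\begin{itemize}
\item[(a)] If some layer is not a clique, then $\Gh$ has an induced net and $(G,K)$ is not good.
\item[(b)] If every layer is a clique, then $\Gh$ has no induced net.
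\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $L_{i+1}$ be the first layer that is not a clique, and let $b,c$ be two nonadjacent vertices in it. We have $i\ge0$, for otherwise $o$ would be the center of a claw with leaves $o',b,c$. Choose $u,v\in L_i$, $w\in L_{i-1}$ and $w'\in L_{i-2}$ such that
\[
 u\sim b,\qquad v\sim c,\qquad w\sim u,\qquad w'\sim w .
\]
If $u\sim c$, then $u$ is the center of a claw with leaves $w,b,c$. So $u\not\sim c$, and in the same way $v\not\sim b$. Thus $u\ne v$, and $u\sim v$ because $L_i$ is a clique. If $w\not\sim v$, then $u$ is the center of a claw with leaves $w,v,b$. So $w\sim v$. The triangle $w,u,v$ with the pendant vertices $w',b,c$ is therefore an induced net.

Now apply Corollary~\ref{cor.move} to a shortest path from $o$ to $w$, with $W=\{b,u,v,c\}$. If $(G,K)$ were good, then all sizes would be $1$ by Proposition~\ref{prop.claw}, and the model of Lemma~\ref{lem.three}(iii) would be good. This is a contradiction.

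(b) The three pendant vertices of an induced net would lie in three different layers $L_i,L_j,L_k$, with $i<j<k$. The first and the third are joined by a path through their two corners. This path contains neither the second pendant vertex nor any neighbor of it, so it avoids the clique $L_j$. But every path from $L_i$ to $L_k$ meets $L_j$.
\end{proof}

\section{Production matrix for a layered graph}\label{sec.prod}

Throughout this section all sizes equal $1$. By a \emph{layered graph} we mean a graph $G$ together with a partition of $V$ into finite, possibly empty, cliques $L_0,L_1,\ldots$, such that there are no edges between $L_i$ and $L_j$ when $|i-j|\ge2$. The $L_i$ need not be distance layers. A path $v_j\sim v_{j+1}\sim\cdots\sim v_i$ with each $v_\ell\in L_\ell$ will be called \emph{ascending}. We let $\Pi$ be the unit-lower-Hessenberg matrix \eqref{eq.Pi} that enumerates ascending paths, and we write $L_{[r,N)}=L_r\cup\cdots\cup L_{N-1}$.

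\subsection{The polynomials and the output matrix}

The polynomials $P_n$ and the functionals $\mathcal L_k$ attached to $\Pi$ all have a simple meaning:

\begin{proposition}[Output matrix of a layered graph]\label{prop.output}
For every layered graph and all $0\le r\le N$,
\begin{equation}\label{eq.det}
 \det(I-t\Pi_{[r,N)})=Z_{L_{[r,N)}}(t).
\end{equation}
In particular, $P_n(z)=z^nZ_{L_{[0,n)}}(1/z)$. Moreover,
\begin{equation}\label{eq.columns}
 \sum_{n=0}^\infty(\Pi^n)_{0k}\,t^n=t^k\,f_{G,\,L_0\cup\cdots\cup L_k}(t).
\end{equation}
\end{proposition}

\begin{proof}
An independent set has at most one vertex in each layer. For a set $S$ with at most one vertex in each layer, the indicator of independence is $\prod(1-\mathbf 1[u\sim w])$, where the product runs over the pairs of vertices of $S$ that lie in consecutive layers. Expand this product. Each nonzero term is a partition of $S$ into ascending paths, and these paths occupy pairwise disjoint intervals of layers. A path with $m$ vertices contributes $(-t)^m(-1)^{m-1}=-t^m$ times the product of its variables. Summing over $S$, we obtain the right-hand side of \eqref{eq.viennot}. This proves \eqref{eq.det}.

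Fix $n$ and $k$, and take $N>\max(n,k)$. The coefficient of $t^n$ on the left-hand side of \eqref{eq.columns} is unchanged if we replace $\Pi$ by $\Pi_{[0,N)}$. The coefficient on the right-hand side is unchanged if we restrict $G$ to $L_{[0,N)}$. After these replacements, \eqref{eq.columns} follows from \eqref{eq.cramer}, \eqref{eq.det} and \eqref{eq.inversion}.
\end{proof}

\subsection{An auxiliary digraph}

Given a finite layered graph $G$, define a digraph $\vec G$ on $V$ as follows. For each $\ell$ and each pair $u\in L_\ell$, $w\in L_{\ell+1}$, draw the arc
\begin{equation}
 u\to w\quad\text{if }u\sim w,\qquad\qquad w\to u\quad\text{if }u\not\sim w .
\end{equation}
There are no other arcs.

\begin{lemma}[Strong components are thin]\label{lem.components}
If the finite layered graph $G$ has no induced claw, then every strongly connected component of $\vec G$ is contained in the union of two consecutive layers.
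\end{lemma}

\begin{proof}
For $z\in L_\ell$ with $\ell\ge1$, let $U(z)$ and $D(z)$ be its sets of neighbors in $L_{\ell+1}$ and $L_{\ell-1}$, respectively. Let $y,z\in L_\ell$. If there existed both $w\in U(z)\setminus U(y)$ and $u\in D(z)\setminus D(y)$, then $z$ would be the center of a claw with leaves $u,y,w$. In terms of $\vec G$, this gives two implications:
\begin{align}
 z\to w\to y\ \text{ with } w\in L_{\ell+1}\quad&\Longrightarrow\quad D(z)\subseteq D(y),\label{eq.up}\\
 y\to u\to z\ \text{ with } u\in L_{\ell-1}\quad&\Longrightarrow\quad U(z)\subseteq U(y).\label{eq.down}
\end{align}

Let $\vec G_\ell$ be the subdigraph induced on $L_0\cup\cdots\cup L_\ell$. We prove the assertion for $\vec G_\ell$ by induction on $\ell$. It is trivial for $\ell\le1$. Assume that it holds for some $\ell\ge1$ and fails for $\ell+1$. Then $\vec G_{\ell+1}$ has a closed directed walk that visits both $L_{\ell-1}$ and $L_{\ell+1}$.

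Each excursion of this walk above $L_{\ell-1}$ has the form
\begin{equation}\label{eq.excursion}
 u\to z_0\to w_1\to z_1\to\cdots\to w_k\to z_k\to u',
\end{equation}
where $u,u'\in L_{\ell-1}$, $z_i\in L_\ell$ and $w_i\in L_{\ell+1}$. At least one excursion has $k\ge1$. By \eqref{eq.up}, we have $D(z_0)\subseteq\cdots\subseteq D(z_k)$. Since $u\in D(z_0)$ and $u'\notin D(z_k)$, it follows that
\[
 u\to z_i\to u'\qquad\text{for all }0\le i\le k .
\]
So each excursion can be replaced by $u\to z_i\to u'$, with any choice of $i$, and the result is a closed walk in $\vec G_\ell$. Therefore the vertices $z_i$ of all the excursions lie in a single strong component $C$ of $\vec G_\ell$.

By the inductive hypothesis, $C\subseteq L_{\ell-1}\cup L_\ell$. Any two vertices of $C\cap L_\ell$ are thus joined, in both directions, by walks that alternate between $L_\ell$ and $L_{\ell-1}$. By \eqref{eq.down}, the set $U(z)$ is the same for all $z\in C\cap L_\ell$. But in an excursion \eqref{eq.excursion} with $k\ge1$, we have $w_1\in U(z_0)\setminus U(z_1)$. This is a contradiction.
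\end{proof}

\subsection{Total positivity}

We can now prove the central fact.

\begin{theorem}[Total positivity of the ascending-path matrix]\label{thm.TP}
If a layered graph has no induced claw, then its matrix $\Pi$ is coefficientwise totally positive.
\end{theorem}

\begin{proof}
Each minor involves only finitely many layers, so we may assume that $G$ is finite. For $W\subseteq V$, let $M(W)$ be the unit-lower-triangular matrix whose $(i,j)$ entry, for $i>j$, is the total weight of the ascending paths $v_j\sim\cdots\sim v_{i-1}$ contained in $W$. Then $\Pi$ is $M(V)$ with its zeroth row deleted. It therefore suffices to treat $M(V)$.

Number the strong components $C_1,\ldots,C_s$ of $\vec G$ so that every arc between two different components points to the one with the larger index. Let $u\in L_\ell\cap C_\alpha$ and $w\in L_{\ell+1}\cap C_\beta$, with $\alpha\ne\beta$. By the definition of $\vec G$,
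\[
 u\sim w\quad\Longleftrightarrow\quad\alpha<\beta .
\]
Hence every ascending path splits uniquely into possibly empty ascending paths in $C_1,\ldots,C_s$, in that order. Conversely, any such paths that occupy consecutive intervals of layers can be concatenated. In matrix form, this says that
\begin{equation}\label{eq.factor}
 M(V)=M(C_s)\cdots M(C_2)\,M(C_1).
\end{equation}

By Lemma~\ref{lem.components}, each component $C$ lies in some $L_\ell\cup L_{\ell+1}$. So $M(C)$ agrees with the identity matrix outside the rows and columns $\ell,\ell+1,\ell+2$, where it has the block
\begin{equation}
 \begin{pmatrix}1&0&0\\ A&1&0\\ E&B&1\end{pmatrix},
 \qquad A=\sum_{u\in C\cap L_\ell}x_u,\qquad B=\sum_{w\in C\cap L_{\ell+1}}x_w .
\end{equation}
Here $E$ is the sum of $x_ux_w$ over the adjacent pairs $u\in C\cap L_\ell$, $w\in C\cap L_{\ell+1}$. The minors of this block are $0$, $1$, $A$, $B$, $E$ and $AB-E$. The last of these is the sum of $x_ux_w$ over the nonadjacent pairs, so all of them are $\succeq0$. Every minor of $M(C)$ is on the same list. The theorem now follows from \eqref{eq.factor} and the Cauchy--Binet formula.
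\end{proof}

\section{Proofs of the classification theorems}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The implication (a)$\Rightarrow$(e) follows from Proposition~\ref{prop.claw} and Lemma~\ref{lem.net}(a). The equivalence (d)$\Leftrightarrow$(e) is Lemma~\ref{lem.net}.

If (e) holds, then $G$ is a layered graph with no induced claw and with $L_0=K$. The matrix \eqref{eq.Pi} generates $(a_n)$ by \eqref{eq.columns} with $k=0$, and it is totally positive by Theorem~\ref{thm.TP}. This gives (c).

The implication (c)$\Rightarrow$(b) is Theorem~\ref{thm.PSZ}. Finally, (b)$\Rightarrow$(a) because $\Delta_n$ is a Hankel minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.pointwise}]
Stieltjes moment sequences are log-convex, so the condition is necessary by Proposition~\ref{prop.claw}.

For sufficiency, we use two classical characterizations \cite{Stieltjes,GK}. A real sequence is a Stieltjes moment sequence if and only if its Hankel matrix is totally positive. It is one also if and only if its generating function has the form $\alpha_0/(1-\alpha_1t/(1-\alpha_2t/(1-\cdots)))$ with all $\alpha_i\ge0$. Call such a generating function a \emph{Stieltjes series}. Nonnegative linear combinations of Stieltjes series are Stieltjes series, and by the second characterization so is $1/(1-tg)$ whenever $g$ is one.

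By the first characterization, we may assume that $G$ is finite. We argue by induction on $|V|$, without assuming connectedness. If $K=\varnothing$, then $f_{G,K}=1$. Otherwise $K$ is a nonempty clique, because $o$ is not the center of a claw. For $v\in K$, the extended graph of the model $(G-K,K_v)$ is isomorphic to the subgraph of $\Gh$ induced on $(V\setminus K)\cup\{v,o\}$, so it has no induced claw. By induction, each $f_{G-K,K_v}$ is a Stieltjes series. By \eqref{eq.clique}, so is $f_{G,K}$.
\end{proof}

\section{Application to branched continued fractions}\label{sec.BCF}

\subsection{\L{}ukasiewicz paths}

Consider walks on $\N$ from $0$ to $0$. All rises $i\to i+1$ are allowed and have weight $1$. The other steps come from a prescribed family $\mathcal F$ of integer intervals $[p,q]$ with $0\le p\le q$. Repetitions are allowed, but each integer must lie in only finitely many members. A member $v=[p,q]$ provides a step $q\to p$ of weight $x_vt^{d_v}$, with $d_v\ge1$. We assume that every member occurs in some walk. Let $\sum a_nt^n$ be the total weight of all the walks.

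\begin{corollary}[Pointwise and coefficientwise positivity coincide for paths]\label{cor.paths}
The following are equivalent:
\begin{itemize}
\item[(a)] $(a_n)$ is log-convex for all nonnegative real weights.
\item[(b)] $(a_n)$ is a Stieltjes moment sequence for all nonnegative real weights.
\item[(c)] $(a_n)$ is coefficientwise Hankel-totally positive.
\item[(d)] All $d_v$ equal $1$, and no member of $\mathcal F$ meets three pairwise disjoint members of $\mathcal F\cup\{[-1,0]\}$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $G$ be the intersection graph of $\mathcal F$, and let $K$ consist of the members that contain $0$. The matrix of step weights is unit-lower-Hessenberg. Applying \eqref{eq.viennot} and \eqref{eq.cramer} to its finite truncations, with the variable $t$ of those formulae set to $1$, we find that $\sum a_nt^n=f_{G,K}$. Since every variable occurs in this series, the model is connected.

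The graph $\Gh$ is the intersection graph of $\mathcal F$ together with $o=[-1,0]$ and $o'=[-1,-1]$. Since $K$ is a clique, $o$ is not the center of a claw. So (d) says precisely that all sizes are $1$ and that $\Gh$ has no induced claw.

An intersection graph of intervals has no induced net. Indeed, one of the three pendant intervals would lie between the other two, and it would then meet one of the two corners attached to those. So (d)$\Rightarrow$(c) by Theorem~\ref{thm.main}. The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are classical, and (a)$\Rightarrow$(d) is Proposition~\ref{prop.claw}.
\end{proof}

\noindent{\bf Remarks.}
1. With unit sizes, condition (d) holds whenever no two members of $\mathcal F$ satisfy $p<p'\le q'<q$.

2. The $m$-branched S-fraction corresponds to the intervals $[p,p+m]$, and the $m$-branched T-fraction to the intervals $[p,p+m]$ and $[p,p+m-1]$. So their Hankel-total positivity \cite{PSZ} is contained in Remark~1. The J-fraction fails because its falls have size~$2$.

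\subsection{Tree-like branched continued fractions}

The branched continued fractions of the analysis literature are indexed by a locally finite rooted tree. They are defined by
\begin{equation}
 f_u=\Bigl(1-t\sum_{w\text{ child of }u}x_{uw}\,f_w\Bigr)^{-1},
\end{equation}
and we take $f=f_{\rm root}$. By \eqref{eq.clique}, this is the heap model on the line graph of the tree, rooted at the set of edges that meet the root. The graph $\Gh$ is again a line graph, so it has no induced claw. The layer $L_i$ consists of the edges between depths $i$ and $i+1$, and it is a clique precisely when these edges all have the same parent vertex. Theorems~\ref{thm.main} and~\ref{thm.pointwise} therefore give:

\begin{corollary}\label{cor.trees}
The coefficients of a tree-like branched continued fraction form a Stieltjes moment sequence for all nonnegative weights. They are coefficientwise Hankel-totally positive if and only if no vertex has more than one child that is not a leaf. In that case the fraction is a classical T-fraction.
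\end{corollary}

\section{Application to chromatic symmetric functions}\label{sec.chrom}

A poset is \emph{$(\mathbf3+\mathbf1)$-free} if no element is incomparable to all three members of a three-element chain. Equivalently, its incomparability graph has no induced claw. Stanley and Stembridge conjectured that the chromatic symmetric function of such an incomparability graph is $e$-positive \cite{Stanley95}. This was proved by Hikita \cite{Hikita}, using a reduction due to Guay-Paquet \cite{GP}. It turns out that this positivity and ours select the same rooted graphs:

\begin{corollary}\label{cor.epos}
A finite connected heap model with unit sizes is coefficientwise Hankel-totally positive if and only if every induced subgraph of $\Gh$ has an $e$-positive chromatic symmetric function.
\end{corollary}

\begin{proof}
Neither the claw nor the net is $e$-positive \cite{Stanley95}, so the condition is sufficient by Theorem~\ref{thm.main}(d).

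Conversely, assume Theorem~\ref{thm.main}(e). For vertices of $\Gh$, put $u<w$ if $u\not\sim w$ and $u$ lies in a lower layer than $w$. This relation is transitive, because vertices two or more layers apart are nonadjacent. Its incomparability graph is $\Gh$, so the poset and all its subposets are $(\mathbf3+\mathbf1)$-free. Now apply Hikita's theorem.
\end{proof}

\noindent{\bf Remark.}
Theorem~\ref{thm.TP} also gives a production-matrix proof of Gasharov's theorem. Take a finite $(\mathbf3+\mathbf1)$-free poset, and let $L_i$ be the set of its elements of height $i$, for $0\le i<N$. Let $u\in L_i$ and $w\in L_j$ with $j\ge i+2$, and choose a chain $w''<w'<w$ of heights $j-2,j-1,j$. If $u\not<w$, then $u$ is incomparable to all three members of this chain. Hence $u<w$, and the incomparability graph is layered.

Let $e_k$ be the total weight of the $k$-element chains. Then $P_N(z)=\sum_k(-1)^ke_kz^{N-k}$, and $P_N$ divides $P_n$ for $n\ge N$. So at the zeros $z_1,\ldots,z_N$ of $P_N$ we have $z^n=\sum_{k<N}a_{nk}P_k(z)$. Let $\lambda$ be a partition with at most $N$ parts. By the bialternant formula, the minor of the output matrix with rows $\{\lambda_i+N-i\}_{i=1}^N$ and columns $0,\ldots,N-1$ equals
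\[
 s_\lambda(z_1,\ldots,z_N)=\det(e_{\lambda'_i-i+j}).
\]
This minor is $\succeq0$ by Theorems~\ref{thm.PSZ} and~\ref{thm.TP}. That is Gasharov's theorem \cite{Gasharov}, in the form given in \cite{Stanley98}.

\section{Some examples}\label{sec.ex}

\subsection{Models that do not come from intervals}

Take cliques $L_0,L_1,\ldots$ of arbitrary finite positive cardinalities. Join $L_{2i+1}$ completely to $L_{2i+2}$. Join $L_{2i}$ to $L_{2i+1}$ by an \emph{arbitrary} bipartite graph in which no vertex of $L_{2i+1}$ is isolated.

An induced claw would have its leaves in three consecutive layers, and its center in the middle one. The center and the middle leaf would then have different neighbors in both adjoining layers, which is impossible here. So all these models are coefficientwise Hankel-totally positive.

For instance, take $L_0=\{1,2\}$ and $L_1=\{3,4\}$, with $1\sim3$ and $2\sim4$. Then $G$ is a $4$-cycle, which is not an intersection graph of intervals. We have
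\[
 \Pi_{[0,2)}=\begin{pmatrix}x_1+x_2&1\\ x_1x_3+x_2x_4&x_3+x_4\end{pmatrix},
 \qquad\det\Pi_{[0,2)}=x_1x_4+x_2x_3 .
\]
The classical S-fraction does not exhibit this positivity, since its second coefficient $(x_1x_3+x_2x_4)/(x_1+x_2)$ is not a polynomial. Deleting the single edge $34$ produces the obstruction of Lemma~\ref{lem.three}(iii).

\subsection{The converse fails for general sequences}

The implication (b)$\Rightarrow$(c) of Theorem~\ref{thm.main} does not extend to arbitrary sequences of polynomials. Let $a_0=1$, and let $a_n=(1+x)(2+x^2)^{n-1}$ for $n\ge1$. The Hankel matrix differs from a matrix of rank one only in its $(0,0)$ entry. So its only nonzero minors of order at least $2$ are
\[
 a_0a_{i+j}-a_ia_j=(1+x^3)(2+x^2)^{i+j-2}\qquad(i,j\ge1),
\]
and the sequence is coefficientwise Hankel-totally positive.

Suppose that $a_n=(\Pi^n)_{00}$, where all entries of $\Pi$ are $\succeq0$. Then $1-1/f$ enumerates the walks that return to $0$ for the first time at their last step, so its coefficients are $\succeq0$. But here
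\[
 [t^3]\,(1-1/f)=(1+x^3)(1-x+x^2)\not\succeq0 .
\]
So no such $\Pi$ exists.

\subsection{Final remarks}

Theorem~\ref{thm.main} is a complete classification only when the weights are independent. Its positive half survives any substitution of polynomials $\succeq0$ for the $x_v$, but its negative half need not. In particular, it does not settle the outstanding Hankel-total-positivity conjectures for special families, such as that of Salas and Sokal \cite{SalasSokal} for the Graham--Knuth--Patashnik recurrence.

Walks on a general digraph also correspond to heaps, whose pieces are the directed cycles \cite{Viennot86}. The weights of these cycles, however, satisfy multiplicative relations. I therefore leave the following question, of which Corollary~\ref{cor.paths} settles the Hessenberg case:

\begin{openproblem}
Consider the closed walks at a fixed vertex of a finite digraph, in which the arcs carry independent weights and nonnegative integer lengths, and every cycle has positive length. Does coefficientwise log-convexity of their generating polynomials imply the existence of a coefficientwise totally positive production matrix?
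\end{openproblem}

\end{document}
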